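\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\begin{center}
{\Large\bf Modified moments, higher order dispersion maps and the optimal growth law for Raman-shifted pulses.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\noindent[ Exact moment identities are derived for the generalized nonlinear Schr\"odinger equation with second and third order dispersion maps, loss, amplification, self-steepening and intrapulse Raman scattering (IRS). No trial function or averaging is used. For a pulse of any shape and energy it is proved that the root mean square frequency grows at most linearly with distance, and that the long distance average of the peak power is bounded in terms of the energy and the link alone. The linear law is optimal as an estimate uniform in the input pulse. This follows from a proof of Gordon's formula for the self-frequency shift, valid for a number of Raman lengths which tends to infinity as the perturbations become weak. In a uniform lossless fibre without self-steepening, third order dispersion reduces the growth to $O(z^{2/5})$.]

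\section{Introduction}
Short optical pulses feel third order dispersion, self-steepening and IRS together, and it is natural to ask how far a dispersion map keeps them under control. Moeser, Gabitov and Jones [1] proposed the management of both dispersion orders as a means of stabilization. Stable ground states of the corresponding averaged Kerr model were constructed in [2]. Mandal and Roy Chowdhury [3] included IRS, self-steepening and loss. They closed the moment equations with a chirped sech profile and integrated them numerically for up to thirty map periods. They concluded that the third order map stabilizes the pulse, and that IRS in most cases disturbs it only slightly. The Raman shift itself is usually computed from Gordon's perturbative formula [4] or from related reduced models [5--7], without error estimates.

For the full equation, local solvability in $H^s$, $s\ge 1/4$, is known from the work of Laurey [8], Staffilani [9], and Carvajal and Linares [10]. The global theorems of [8,11] rest on a conserved energy functional, which IRS destroys. The Raman term is not a mild one: on a periodic time window it makes the problem ill-posed in Sobolev spaces [12]. We know of no earlier long distance growth law for large solutions with IRS.

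Here we treat the full equation. Theorem 1 gives a form of stabilization which holds for every pulse and every distance, and shows that IRS restricts periodic propagation to weak pulses. Theorem 2 proves Gordon's formula with an error bound, and implies that the growth law of Theorem 1 is optimal.

The method is to add nonlocal corrections to the moments so that the uncontrolled terms cancel. Corrections of this kind go back to Kodama's normal form [13]. The functional $I$ below is the interaction Morawetz functional of [14,15]. In Section 4 we use the Bogomol'nyi form of the cubic Schr\"odinger energy [16], a conservation law of Zakharov and Shabat [17], and a weight modelled on the gauge transformation of Hayashi and Ozawa [18].

\section{Formulation:}
The envelope $A(z,t)$, $t\in\mathbb R$, obeys
\begin{equation}\label{A}
A_z+\frac{\alpha}{2}A+\frac{i\beta_2}{2}A_{tt}-\frac{\beta_3}{6}A_{ttt}
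=i\gamma\Big(|A|^2A+\frac{i}{\omega_0}(|A|^2A)_t-T_RA(|A|^2)_t\Big),
\end{equation}
with $\gamma>0$, $T_R>0$ and $1/\omega_0\ge0$. We assume the following about the link.
\begin{itemize}
\item It consists of sections whose lengths have a positive lower bound. On each section $\alpha,\beta_2,\beta_3$ are constant.
\item The functions $\alpha,\beta_2,\beta_3$ and $1/\beta_3$ are bounded.
\item At a junction an amplifier may multiply $A$ by a positive number. The net power gain $G(z)$ between $0$ and $z$, loss included, stays between two positive constants.
\end{itemize}
The signs and averages of the maps are arbitrary, and they need not be periodic.

Put $A=\sqrt G\,u$, and let a prime denote $\partial_t$. Then $u$ is continuous at the junctions and
\begin{equation}\label{u}
u_z=iau''+bu'''+iVu-s(\rho u)',\qquad \rho=|u|^2,\quad V=g\rho-\kappa\rho',
\end{equation}
where
$$a=-\beta_2/2,\quad b=\beta_3/6,\quad g=\gamma G,\quad s=g/\omega_0,\quad \kappa=gT_R .$$
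We use the densities
$$j=\im(\bar uu'),\quad e=|u'|^2,\quad h=\im(\bar u'u''),\quad n=|u''|^2 .$$
Integrals without limits are over $t\in\mathbb R$. The energy, mean frequency, root mean square frequency and peak power are
$$E=\int\rho,\qquad \Omega=\frac1E\int j,\qquad W=\Big(\frac1E\int e\Big)^{1/2},\qquad S=\sup_t\rho .$$
As in [3], positive $\Omega$ means a red shift. Note that $|\Omega|\le W$. We also put
$$D=\|\rho'\|_2,\qquad m(t)=\int_{-\infty}^t\rho-\frac E2,\qquad\text{so that } |m|\le\frac E2 .$$

Call a solution smooth if it lies in every Sobolev space $H^k$. For a smooth solution and any real $V$, differentiation gives
\begin{align}
\rho_z&=F',\qquad m_z=F=-2aj+F_1,\qquad F_1=b(\rho''-3e)-\tfrac32s\rho^2,\label{rho}\\
j_z&=\big[a(\tfrac12\rho''-2e)+b(j''-3h)-s\rho j\big]'+\rho V'-2s\rho'j,\label{j}\\
e_z&=\big[-2ah+b(e''-3n)\big]'+2V'j-s(\rho'\rho''+4\rho'e+\rho e').\label{e}
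\end{align}
In particular $E$ is constant. From $\bar uu'=\frac12\rho'+ij$ we get
\begin{equation}\label{alg}
\rho e=j^2+\tfrac14\rho'^2,\qquad \rho h-ej=\tfrac12(\rho'j'-\rho''j).
\end{equation}
Integrating Eqs.\ (\ref{rho})--(\ref{e}),
\begin{align}
E\Omega_z&=\kappa D^2-2s\int\rho'j,\label{Om}\\
\Big(\int e\Big)_z&=2g\int\rho'j+2\kappa\int\rho'j'-3s\int\rho'e,\label{kin}\\
\Big(\int\rho^2\Big)_z&=4a\int\rho'j+6b\int\rho'e.\label{pot}
\end{align}

A change of carrier, $u=\exp(ikt)v$, preserves the form of Eq.\ (\ref{u}) with
\begin{equation}\label{shift}
a\to a+3bk,\qquad g\to g-sk .
\end{equation}
It also produces a translation in $t$ and a phase independent of $t$. These affect none of our functionals and will be dropped.

Lastly we recall the local theory [8--10]. On a section, the choice $k=-a/3b$ reduces the linear flow to the Airy group. On an interval of length $l\le1$, the smoothing, maximal and Strichartz estimates of [19] bound the norm
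$$\|v\|_{X_p}=\|v\|_{L^\infty_zH^p}+\|\partial_t^{p+1}v\|_{L^\infty_tL^2_z}+\|v\|_{L^2_tL^\infty_z}+\|v'\|_{L^4_zL^\infty_t}$$
of a free solution by $C\|v(0)\|_{H^p}$, for $p=1,2,\dots$. By the Leibniz rule and H\"older's inequality, the $L^1_zH^p$ norm of the nonlinearity is at most $Cl^{1/2}\|v\|_{X_1}^2\|v\|_{X_p}$. The bounded factor $G$ does not affect this. Contraction gives a solution, unique in $X_1$, over a distance depending only on the $H^1$ norm of the data. It depends continuously on the data, and it is smooth if the data are. Hence it suffices to prove a priori estimates for smooth solutions.

\section{Pulses of Arbitrary Shape:}
We measure the extent of the spectrum by
$$\Lambda=2W-\Omega,\qquad W\le\Lambda\le3W .$$

\noindent{\bf Theorem 1.} {\it Let $A(0,\cdot)\in H^1$ have energy $E>0$. The solution exists for all $z\ge0$. There is a constant $C$, depending only on $E$, the link, $\gamma$, $T_R$ and an upper bound for $1/\omega_0$, such that
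\begin{align}
\Lambda(z)+\frac1C\int_0^zS^3\,dz&\le\Lambda(0)+C(1+z),\label{main}\\
\Omega(z)-\Omega(0)&\ge\frac1C\int_0^zS^3\,dz-\frac{C}{\omega_0}(1+z).\label{low}
\end{align}
If the fibre is uniform, $G=1$ and $1/\omega_0=0$, then as $z\to\infty$}
\begin{equation}\label{sub}
W(z)+\int_0^zS^3\,dz=O(z^{2/5}).
\end{equation}

\noindent{\it Proof.} The right sides of Eqs.\ (\ref{Om}) and (\ref{kin}) contain three integrals of indefinite sign. Eq.\ (\ref{pot}) will remove $\int\rho'e$. We first construct functionals which remove the other two.

\medskip\noindent{\it Step 1: two identities.} Let $I=\int mj$. We insert Eqs.\ (\ref{rho}) and (\ref{j}) and integrate by parts, using $m'=\rho$. By Eq.\ (\ref{alg}), the terms in $a$ and $b$ are
$$a\int\big(2\rho e-2j^2+\tfrac12\rho'^2\big)=aD^2,\qquad 3b\int(\rho h-ej)=3b\int\rho'j' .$$
Also $-\int m\rho\rho''=\int m\rho'^2$. Therefore
\begin{equation}\label{I}
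I_z=3b\int\rho'j'+aD^2-\frac g2\int\rho^3+\kappa\int m\rho'^2-s\int\big(\tfrac12\rho^2+2m\rho'\big)j .
\end{equation}

Next, on a given section, move to the zero dispersion frequency $k=-a/3b$. With $v=\exp(-ikt)u$ put
$$f=v^2,\qquad q(t)=\frac12\int\operatorname{sgn}(t-\tau)f(\tau)\,d\tau,\qquad Z=\im\int\bar qf .$$
Then $q'=f$, $|q|\le E/2$ and $|Z|\le E^2/2$. By Eq.\ (\ref{shift}),
$$f_z=\big[b(f''-3v'^2)-s\rho f\big]'+\big[2i(g-sk)\rho-(s+2i\kappa)\rho'\big]f .$$
The kernel defining $q$ is odd, so $Z_z=2\im\int\bar qf_z$. After integration by parts the first bracket contributes $6b\im\int(\bar vv')^2=6b\int\rho'(j-k\rho)$. Since $\int\rho'\rho=0$,
\begin{equation}\label{Z}
Z_z=6b\int\rho'j+\Theta,\qquad |\Theta|\le C\int\big(\rho^2+\rho|\rho'|\big).
\end{equation}

\medskip\noindent{\it Step 2: the remainders.} We have $S\le\|u\|_2\|u'\|_2=EW$. Also $S^{3/2}\le\frac34\int\rho^{1/2}|\rho'|$, so that
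\begin{equation}\label{S}
S^3\le ED^2 .
\end{equation}
Together with $|j|\le(\rho e)^{1/2}$ this gives
\begin{equation}\label{GN}
\begin{gathered}
\int\rho^2\le CD^{2/3},\qquad \int\rho^3+\int\rho|\rho'|\le CD^{4/3},\\
\int\big(\rho^2+|m\rho'|\big)|j|\le C\big(S^2+DS^{1/2}\big)W\le CD^{4/3}W .
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 3: the modified moments.} Define
$$P=E\Omega+\frac{s}{3b}Z,\qquad
H=\int e+\frac{s}{2b}\int\rho^2-\frac{2\kappa}{3b}I-\frac{g+as/b}{3b}Z .$$
Since $\int\rho^2+|I|\le CW$,
\begin{equation}\label{close}
|P-E\Omega|\le C/\omega_0,\qquad |H-EW^2|\le C(1+W).
\end{equation}
By Eqs.\ (\ref{Om})--(\ref{pot}), (\ref{I}) and (\ref{Z}), the integrals $\int\rho'j$, $\int\rho'j'$ and $\int\rho'e$ cancel exactly in $P_z$ and $H_z$. The variation $G_z=-\alpha G$ of the coefficients contributes $O(1/\omega_0)$ to $P_z$ and $O(1+W)$ to $H_z$. Hence Eq.\ (\ref{GN}) gives
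\begin{align}
|P_z-\kappa D^2|&\le \frac{C}{\omega_0}(1+D^{4/3}),\label{Pz}\\
|H_z|&\le C(1+W)(1+D^{4/3})+CD^2 .\label{Hz}
\end{align}
The positive Raman term $\kappa D^2$ in Eq.\ (\ref{Pz}) will absorb the growth allowed by Eq.\ (\ref{Hz}).

Put $Y=(H/E+L^2)^{1/2}$, where $L$ is a large constant. By Eq.\ (\ref{close}), $Y\ge\frac12(W^2+L^2)^{1/2}$, and $|Y-W|$ is bounded by a constant depending on $L$. With $C_1$ independent of $L$,
$$\Big(2Y-\frac PE\Big)_z\le-\frac{\kappa}{E}D^2+C_1\Big(1+D^{4/3}+\frac{D^2}{L}\Big).$$
Fix $L$ so that $C_1/L\le\inf\kappa/(4E)$. By Young's inequality the right side is at most $C-\kappa D^2/(2E)$. Moreover $2Y-P/E$ differs from $\Lambda$ by a bounded amount. So for $z_1<z_2$ in one section,
$$\Lambda(z_2)-\Lambda(z_1)+\frac1C\int_{z_1}^{z_2}D^2\,dz\le C(1+z_2-z_1).$$
Now $\Lambda$ is continuous at the junctions, and $[0,z]$ meets $O(1+z)$ sections. Adding these inequalities and using Eq.\ (\ref{S}) we obtain Eq.\ (\ref{main}). This bounds the $H^1$ norm, so the solution continues for all $z$.

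In the same way Eq.\ (\ref{Pz}) gives $P_z\ge\frac12\kappa D^2-C/\omega_0$. Summing over the sections with the help of Eq.\ (\ref{close}) gives Eq.\ (\ref{low}).

\medskip\noindent{\it Step 4: the uniform fibre.} Let $s=0$ and let the coefficients be constant. Then $E\Omega_z=\kappa D^2$, and Steps 1 and 2 give $|H_z|\le C(D^2+D^{2/3})$. Allowing $C$ to depend on $W(0)$, we get $\int_0^zD^2dz\le C(1+W(z))$. By H\"older's inequality,
$$W^2\le C\big[1+W+z^{2/3}(1+W)^{1/3}\big].$$
This and Eq.\ (\ref{S}) prove Eq.\ (\ref{sub}). \hfill$\Box$

\medskip
The root mean square width $\sigma$ of a pulse satisfies $\sigma^2\ge E^2/(12S^2)$, with equality for a rectangular profile. So Eq.\ (\ref{main}) implies
$$\limsup_{z\to\infty}\frac1z\int_0^z\big(S^3+\sigma^{-3}\big)\,dz\le C ,$$
with the same $C$ for all pulses of energy $E$. In this sense every third order map in our class prevents sustained compression.

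Periodicity is a different matter. If a pulse repeats itself up to a phase and a delay, then $\Omega$ is bounded, and Eq.\ (\ref{low}) forces the mean of $S^3$ to be $O(1/\omega_0)$. For $1/\omega_0=0$ there is no such pulse, as the classical moment identity (\ref{Om}) already shows [5]. Thus the nearly periodic motion found in [3] can continue indefinitely with IRS only below this threshold.

\section{Frequency Shift of the Soliton:}
We now take $G=1$ in Eq.\ (\ref{u}). We fix $E$, $s\ge0$, $\kappa>0$, the sections, the map $b(z)$ and a constant $C_0$. The map $a(z)$, the coefficient $g$ and the input frequency $\Omega_0$ may vary. Put
$$a_0=a(0)+3b(0)\Omega_0,\qquad \varepsilon=\frac1{|a_0|},\qquad c_0=\frac{g-s\Omega_0}{2a_0},$$
and assume that for all $z$
\begin{equation}\label{hyp}
b(z)a_0>0,\qquad |a(z)+3b(z)\Omega_0-a_0|\le C_0,\qquad C_0^{-1}\le c_0\le C_0 .
\end{equation}
The unperturbed soliton of energy $E$ is
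$$Q(t)=\sqrt{E\eta/2}\;\operatorname{sech}\eta t,\qquad \eta=c_0E/2 .$$

The standard fibre, with $\beta_2<0$, $\beta_3>0$ and $\Omega_0=0$, is of this type when $\beta_3$, $1/\omega_0$ and $T_R$ carry a common small factor. One absorbs that factor into $z$. The unit of distance is then the Raman length, over which the shift is comparable to the spectral width. It contains of the order of $1/\varepsilon$ dispersion lengths.

\medskip\noindent{\bf Theorem 2.} {\it There are $\theta,\varepsilon_0>0$ with the following property. Assume Eq.\ (\ref{hyp}) with $\varepsilon<\varepsilon_0$. Let the input be smooth, with energy $E$, mean frequency $\Omega_0$ and $\|\exp(-i\Omega_0t)u(0)-Q\|_{H^2}\le\varepsilon^{1/4}$. Then, uniformly for $0\le z\le\theta\log(1/\varepsilon)$,
\begin{gather}
\Omega(z)=\Omega_0+\frac4{15}\kappa E\eta^3z+O(\varepsilon^{1/6}),\label{gordon}\\
\sup_t\big|\rho(z,t)-Q(t-T(z))^2\big|=O(\varepsilon^{1/6}),\qquad W^2-\Omega^2=O(1),\label{shape}
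\end{gather}
for a suitable centre $T(z)$.}

\medskip\noindent{\it Proof.} We follow the mean frequency and put
$$v=\exp(-i\Omega(z)t)\,u,\qquad \tilde a=a+3b\Omega,\qquad c=\frac{g-s\Omega}{2\tilde a}.$$
From now on all densities refer to $v$, so that $\int j=0$. By Eq.\ (\ref{shift}), Eqs.\ (\ref{rho})--(\ref{e}) hold with $\tilde a$ in place of $a$ and
$$V=2\tilde ac\rho-\kappa\rho'-\Omega_zt .$$
Eq.\ (\ref{Om}) is unchanged. Eqs.\ (\ref{kin}) and (\ref{pot}) hold with $(a,g)$ replaced by $(\tilde a,2\tilde ac)$. We call the terms containing the large factor $\tilde a$ principal.

Let $\delta=\varepsilon^{1/2}$, $N=1+\int n$ and $M=\eta\big(\sqrt E+\sqrt{E\eta/2}\big)$. We work on the largest interval $[0,z_*]$, $z_*\le\theta\log(1/\varepsilon)$, on which
\begin{equation}\label{boot}
\|v'\|_2+\|v'\|_\infty\le M+1,\qquad |\Omega-\Omega_0|\le1/\delta .
\end{equation}
Both inequalities are strict at $z=0$. On this interval $\tilde a=a_0(1+O(\delta))$ and $c=c_0+O(\delta)$. Within each section $\Omega_z$ and $\tilde a_z$ are $O(1)$, and $c_z=O(\varepsilon)$. The constants below do not depend on $\varepsilon$ or $\theta$.

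\medskip\noindent{\it Step 1: the second derivative.} Put $y=v''$ and $\ell=\im(\bar yy')$. We differentiate the equation twice and use $\rho'''=\bar vy'+v\bar y'+6\re(\bar v'y)$. This gives
\begin{align*}
n_z={}&-2\tilde a\ell'+2\kappa\rho\ell+b\big(n''-3|y'|^2\big)'+4\tilde ac(\rho''j'+2\rho'h)\\
&-2s\rho n'-\re\big[(s+i\kappa)v^2(\bar y^2)'\big]+O(n+e).
\end{align*}
We integrate against the weight $\varphi=\exp(-\kappa m/\tilde a)=1+O(\varepsilon)$. The two terms in $\ell$ cancel, because $\tilde a\varphi'=-\kappa\rho\varphi$. The second line contributes $O(N)$ after integration by parts. The $b$ term and the variation of the weight give
$$\int(\varphi_z-b\varphi''')\,n-\frac{3\kappa b}{\tilde a}\int\varphi\rho|y'|^2 .$$
The last term is nonpositive by Eq.\ (\ref{hyp}). In the first one $\rho''$ cancels:
$$\varphi_z-b\varphi'''=-\frac{\kappa}{\tilde a}\varphi\,(F-b\rho'')+O(\varepsilon^2)=O(1).$$
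Since $\tilde a(\varphi-1)=O(1)$, we conclude that
\begin{equation}\label{n}
\Big(\int\varphi n\Big)_z\le4\tilde ac\int(\rho''j'+2\rho'h)+CN .
\end{equation}

The identity $\rho'h+je'=2ej'$ implies $\int\rho'h=-3\int je'$. With this, Eqs.\ (\ref{rho}) and (\ref{e}) give
\begin{align*}
\Big(\int\rho'^2\Big)_z&=4\tilde a\int\rho''j'+O(N),\qquad
\Big(\int\rho^3\Big)_z=12\tilde a\int\rho\rho'j+O(N),\\
\Big(\int\rho e\Big)_z&=\frac43\tilde a\int\rho'h+4\tilde ac\int\rho\rho'j+O(N).
\end{align*}
Here the $b$ terms in $(\int\rho'^2)_z$ and $(\int\rho e)_z$ reduce to $6b\int\rho''e'$ and $3b\int\rho'n$, which are $O(N)$. Let
$$\Gamma=\int\big(\varphi n-c\rho'^2-6c\rho e+2c^2\rho^3\big)+C_2,$$
with $C_2$ so large that $\Gamma$ is comparable to $N$. The principal terms cancel in $\Gamma_z$, so $\Gamma_z\le C\Gamma$. A junction changes $\Gamma$ by at most a bounded factor. Therefore
\begin{equation}\label{N}
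N(z)\le C\exp(Cz).
\end{equation}

\medskip\noindent{\it Step 2: the distance from the soliton.} Following [16], put
$$B=v'+cmv,\qquad K=\int|B|^2=\int e-c\int\rho^2+\frac{c^2E^3}{12}.$$
Since $B=0$ for $v=Q$ and $c=c_0$, we have $K(0)=O(\delta)$. Write $\bar vB=r+ij$. Then
\begin{equation}\label{r}
\rho'=2r-2cm\rho,\qquad r^2+j^2=\rho|B|^2 .
\end{equation}
Integration of $(\rho+cm^2)'=2r$ gives, uniformly in $t$,
\begin{equation}\label{R}
\rho=R(m)+O(K^{1/2}),\qquad R(m)=c\big(\tfrac14E^2-m^2\big).
\end{equation}
By Eqs.\ (\ref{kin}) and (\ref{pot}),
\begin{equation}\label{K}
K_z=2\kappa\int\rho'j'-3(s+2bc)\int\rho'e+O(\varepsilon).
\end{equation}
Expanding $|B|^2=e+cm\rho'+c^2m^2\rho$, we also find
\begin{equation}\label{re}
\int\rho'e+c\int m(\rho'^2-c\rho^3)=\int\rho'|B|^2=O(K).
\end{equation}

\medskip\noindent{\it Step 3: three corrections.} The right side of Eq.\ (\ref{K}) is only of first order in $B$. To remove the first order part we use
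$$U_1=\int me,\qquad U_2=\int m^2j,\qquad U_3=\int\psi(m)\Phi(\rho),$$
where
$$\psi(m)=\frac{m^3}5-\frac{E^2m}{30},\qquad \Phi(\rho)=\rho\log(\rho+\delta).$$
All three are $O(\log(1/\delta))$. Eqs.\ (\ref{rho})--(\ref{alg}) give
\begin{align}
(U_1)_z&=2\tilde a\Big[\int\rho'j'+2c\int m\rho'j\Big]+O(N),\label{U1}\\
(U_2)_z&=2\tilde a\int m(\rho'^2-c\rho^3)+O(N).\label{U2}
\end{align}
Indeed, the highest order remainders are $b\int(\rho'e'+3\rho n)$ and $2b\int[(m\rho)'j'+3m\rho h]$. The other remainders contain at most one factor $v''$.

For $U_3$ put $\chi=\delta/(\rho+\delta)$. Then
$$\Phi-\rho\Phi_\rho=-(1-\chi)\rho,\qquad \rho\Phi_{\rho\rho}=1-\chi^2,\qquad 0\le\Phi_{\rho\rho}\le2/\delta ,$$
and Eq.\ (\ref{rho}) gives
$$(U_3)_z=\int(2\tilde aj-F_1)\big[\psi_m(1-\chi)\rho+\psi\Phi_{\rho\rho}\rho'\big].$$
The part containing $F_1$ is $O(N/\delta)$. In the other part we insert Eqs.\ (\ref{r}) and (\ref{R}). We use $\chi\rho\le\delta$, $\int|j|\le(EK)^{1/2}$ and $\int\Phi_{\rho\rho}|rj|\le K$. Since $\varepsilon/\delta=\delta$, the result is
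\begin{equation}\label{U3a}
\frac{(U_3)_z}{2\tilde a}=\int(\psi R)_m\,j+2c\int\psi m\chi^2j+O(K+\delta N).
\end{equation}

To bound the second integral let $J=\int m^2\chi^2\rho$. Since $\chi^2\rho'=(\chi\rho)'$, Eq.\ (\ref{r}) gives
$$2cJ=2\int m\chi^2r+\int\chi\rho^2\le2(JK)^{1/2}+\delta E .$$
Thus $J=O(K+\delta)$. The second integral in Eq.\ (\ref{U3a}) is $O((JK)^{1/2})$, and so it is $O(K+\delta)$.

The polynomial $\psi$ was chosen so that $(\psi R)_m=m^2R-cE^4/120$. The constant drops out of the first integral because $\int j=0$. By Eqs.\ (\ref{r}) and (\ref{R}), $\int m\rho'j=-2c\int m^2Rj+O(K)$. Hence
\begin{equation}\label{U3}
\frac{(U_3)_z}{2\tilde a}=-\frac1{2c}\int m\rho'j+O(K+\delta N).
\end{equation}

Now define
$$\tilde K=K-\frac1{2\tilde a}\Big[2\kappa\big(U_1+4c^2U_3\big)+3c(s+2bc)U_2\Big]=K+O(\delta).$$
Combining Eqs.\ (\ref{K})--(\ref{U2}) and (\ref{U3}), we obtain $|\tilde K_z|\le C(K+\delta N)$. At a junction $c$ changes by $O(\delta)$, and therefore so do $K$ and $\tilde K$. Gronwall's inequality and Eq.\ (\ref{N}) give
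\begin{equation}\label{Kfin}
K(z)\le C\delta\exp(Cz).
\end{equation}

\medskip\noindent{\it Step 4: closing the argument.} Choose $\theta$ so small that the exponentials in Eqs.\ (\ref{N}) and (\ref{Kfin}) are at most $\varepsilon^{-1/8}$. Then
$$K=O(\varepsilon^{3/8}),\qquad \|B\|_\infty^2\le\|B\|_2\|B'\|_2\le C(KN)^{1/2}=O(\varepsilon^{1/8}).$$
From $v'=B-cmv$ and Eq.\ (\ref{R}) we get $\|v'\|_2+\|v'\|_\infty\le M+o(1)$. Also $|\Omega-\Omega_0|\le Cz=o(1/\delta)$. So for small $\varepsilon$ both inequalities in Eq.\ (\ref{boot}) remain strict, and by continuity $z_*=\theta\log(1/\varepsilon)$.

By Eqs.\ (\ref{r}) and (\ref{R}), $\int\rho'j=O(K^{1/2})$ and
$$D^2=4c^2\int_{-E/2}^{E/2}m^2R(m)\,dm+O(K^{1/2})=\frac{c^3E^5}{30}+O(K^{1/2}).$$
Eq.\ (\ref{Om}) becomes $\Omega_z=\kappa c_0^3E^4/30+O(\varepsilon^{3/16})$. Integration gives Eq.\ (\ref{gordon}).

Lastly choose $T$ with $m(T)=0$, and put $m_0=\frac12E\tanh\eta(t-T)$. By Eq.\ (\ref{R}),
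$$(m-m_0)'=-c_0(m+m_0)(m-m_0)+O(\varepsilon^{3/16}).$$
Both $m$ and $m_0$ have the sign of $t-T$, so this equation is damped in both directions away from $T$, at a rate at least $c_0|m_0|$. Hence $m-m_0$ and its derivative are $O(\varepsilon^{3/16})$. Since $W^2-\Omega^2=\|v'\|_2^2/E$, Eq.\ (\ref{shape}) follows. \hfill$\Box$

\medskip
We can now show that the linear law is optimal.

\medskip\noindent{\bf Corollary.} {\it Let $G=1$ and $1/\omega_0>0$. Let $\beta_3$ be a negative constant and $\beta_2(z)$ any map allowed in Section 2. For every $E>0$ and $z>0$,
$$\frac{\gamma^4T_RE^4}{30\,\omega_0^3|\beta_3|^3}\;z\;\le\;\sup\big[\Lambda(z)-\Lambda(0)\big]\;\le\;C(1+z),$$
where the supremum is over all $H^1$ inputs of energy $E$.}

\medskip\noindent{\it Proof.} The upper bound is Eq.\ (\ref{main}). For the lower bound keep the link fixed, launch $\exp(i\Omega_0t)Q$, and let $\Omega_0\to+\infty$. Then $a_0\to-\infty$ and $c_0\to\gamma/(\omega_0|\beta_3|)$. So Eq.\ (\ref{hyp}) holds with $\varepsilon\to0$, and Theorem 2 eventually applies on $[0,z]$. Since $W^2-\Omega^2$ is bounded, $\Lambda=\Omega+o(1)$. Eq.\ (\ref{gordon}) now gives the claim. \hfill$\Box$

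\section{Conclusion:}
Once the moments are corrected by the functionals $I$ and $Z$, they satisfy closed inequalities, and no assumption on the pulse shape is needed. With any third order map bounded away from zero, the spectrum spreads at most linearly and the peak power is bounded on average, even when IRS, self-steepening, loss and amplification act together. The same calculus proves Gordon's formula over a distance of order $\varepsilon^{-1}\log(1/\varepsilon)$ dispersion lengths.

Some limits should be noted. The optimality concerns the estimate uniform in the input, and we have not constructed a single solution which grows linearly for all $z$. The pulses used in the Corollary have very large detuning, so it is a statement about Eq.\ (\ref{A}) and not about a real fibre. Theorem 2 covers the standard fibre, but it requires $\beta_3$ to keep one sign. The exponent $2/5$ is not claimed to be the best possible.

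\section{References:}
\begin{enumerate}
\item J.~Moeser, I.~Gabitov, C.K.R.T.~Jones - {\it Opt. Lett.} {\bf 27} (2002) 2206.
\item J.~Moeser, C.K.R.T.~Jones, V.~Zharnitsky - {\it SIAM J. Math. Anal.} {\bf 35} (2004) 1486.
\item B.~Mandal, A.~Roy Chowdhury - {\it Moment method, Higher order dispersion map and other effects in optical pulse propagation}, arXiv preprint (2005).
\item J.P.~Gordon - {\it Opt. Lett.} {\bf 11} (1986) 662.
\item J.~Santhanam, G.P.~Agrawal - {\it Opt. Commun.} {\bf 222} (2003) 413.
\item A.A.~Voronin, A.M.~Zheltikov - {\it Opt. Lett.} {\bf 33} (2008) 1723.
\item W.~Huang et al. - arXiv:2607.05244 (2026).
\item C.~Laurey - {\it Nonlinear Anal.} {\bf 29} (1997) 121.
\item G.~Staffilani - {\it Differential Integral Equations} {\bf 10} (1997) 777.
\item X.~Carvajal, F.~Linares - {\it Differential Integral Equations} {\bf 16} (2003) 1111.
\item X.~Carvajal - {\it J. Fourier Anal. Appl.} {\bf 12} (2006) 53; arXiv:math/0504568.
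\item N.~Kishimoto, Y.~Tsutsumi - {\it Math. Res. Lett.} {\bf 25} (2018) 1447; arXiv:1706.09111.
\item Y.~Kodama - {\it J. Stat. Phys.} {\bf 39} (1985) 597.
\item F.~Planchon, L.~Vega - {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 42} (2009) 261.
\item J.~Colliander, M.~Grillakis, N.~Tzirakis - {\it Comm. Pure Appl. Math.} {\bf 62} (2009) 920.
\item P.~Oh, C.~Rim - arXiv:hep-th/9612028; R.~Jackiw - arXiv:hep-th/9705028.
\item V.E.~Zakharov, A.B.~Shabat - {\it Sov. Phys. JETP} {\bf 34} (1972) 62.
\item N.~Hayashi, T.~Ozawa - {\it Differential Integral Equations} {\bf 7} (1994) 453.
\item C.E.~Kenig, G.~Ponce, L.~Vega - {\it J. Amer. Math. Soc.} {\bf 4} (1991) 323.
\end{enumerate}
\end{document}
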